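\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Forced focusing at conical singularities]{Forced focusing for the porous medium equation on manifolds with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the porous medium equation at the moment when their free boundary reaches a conical point. For cones of nonnegative Ricci curvature we prove a sharp alternative: either the cone carries a plane wave, or every solution arrives with infinite speed and its pressure misses Lipschitz continuity by a definite power. On surfaces the threshold is the cone angle $\pi$. For closed cross-sections of higher dimension the only exceptions are $\R^{n+1}$ and $\R^{n+1}/\{\pm1\}$. No symmetry or nondegeneracy of the data is assumed. The proof combines Bochner's formula with a barrier of variable exponent.
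\end{abstract}
\maketitle

\section{Introduction}

We consider nonnegative solutions of the porous medium equation
\begin{equation}\label{pme}
u_t=\Delta(u^m),\qquad m>1.
\end{equation}
Here $u$ is the density of a gas and $p=\frac m{m-1}u^{m-1}$ is its pressure. On manifolds with conical singularities, Roidos and Schrohe \cite{RS1} constructed maximal regularity solutions for strictly positive data. They later obtained long time existence, generalized solutions for nonnegative data \cite{RS2}, and finer asymptotics for positive solutions \cite{RS3}. A guiding question, see \cite{Sch}, is how the shape of the cross-section affects the entry of the gas into the tip. For positive solutions the answer is given by the spectrum of the cross-section. In this article the tip is initially empty, and we ask what happens when the free boundary gets there.

In Euclidean space a smooth front moves with finite speed and has Lipschitz pressure; for the regularity theory see Caffarelli, V\'azquez, Wolanski \cite{CVW}, Kienzler, Koch, V\'azquez \cite{KKV} and Liu, Wang, Zhou \cite{LWZ}. The speed can become infinite when a hole in the support closes. This is called \emph{focusing}. It was established for radial solutions by Aronson, Graveleau \cite{AG} and Angenent, Aronson \cite{AA1}, and for certain non-radial self-similar solutions in \cite{AA2}; see \cite{BAA} for computations. A stationary free boundary problem on cones was studied by Allen and Chang Lara \cite{ACL}. We will show that a conical point can force \emph{every} solution to focus, and we will determine the nonnegatively curved cones which do so.

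Let $Y$ be a compact connected manifold of dimension $n\ge1$. We describe a neighborhood of the tip by
$$
\cC_\rho=(0,\rho)\times Y\ni z=(r,y),\qquad g=dr^2+r^2h(r),
$$
where $h(r)$ is a family of metrics on $Y$, smooth up to $r=0$. We write $h=h(0)$ and call the cone \emph{straight} if $h(r)\equiv h$. The cross-section may have a boundary. In that case we take the cone to be straight and impose the no-flux condition $\partial_Nu^m=0$ on the wall $(0,\rho)\times\partial Y$, with $N$ the outer normal. Our geometric assumption is
\begin{equation}\label{curv}
\Ric_h\ge(n-1)h,\qquad \partial Y\text{ is empty or convex}.
\end{equation}
It says that the tangent cone has nonnegative Ricci curvature and a convex wall. For surfaces it always holds.

\begin{definition}
An \emph{incoming flow} is a bounded continuous weak solution $u\ge0$ of \eqref{pme} on $\cC_\rho\times(-\infty,0)$, vanishing for $t\le t_0$ for some $t_0<0$, such that
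$$
R(t)=\sup\{\ell\le\rho: u(\cdot,t)=0\text{ on }\cC_\ell\}
$$
is positive for $t<0$ and tends to zero as $t\to0$. Its \emph{arrival time} is $T(z)=\sup\{t<0:u(z,t)=0\}$.
\end{definition}

After a shift in time and extension by zero, this covers any bounded solution whose initial value vanishes near the tip, up to the moment when its support gets there. No condition at the tip is needed. The free boundary is the graph $t=T(z)$, and its normal speed is $1/|\nabla T|$.

We say that $Y$ \emph{carries a plane wave} if there are a nonempty connected relatively open set $U\subseteq Y$ and a smooth function $\phi>0$ on $U$, tending to zero at the relative boundary of $U$, such that
\begin{equation}\label{wave}
\nabla^2\phi=-\phi h,\qquad \phi^2+|\nabla\phi|^2=1,\qquad \partial_N\phi=0\text{ on }U\cap\partial Y .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $m>1$ and assume \eqref{curv}.

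{\rm(a)} Suppose that $Y$ carries no plane wave. Then there are $\alpha,\eta\in(0,1)$, depending only on $m$ and $g$, such that every incoming flow has a Lipschitz arrival time near the tip and satisfies, for small $r$, $|t|$ and $\ell$,
\begin{gather}
|\nabla T|\le Cr^\eta\quad\text{a.e.},\label{m1}\\
c\,|t|^{1/(1+\eta)}\le R(t)\le C|t|^{1/(2-\alpha)},\label{m2}\\
c\,\ell^{1-\eta}\le\sup_{\cC_\ell}p(\cdot,0)\le C\ell^\alpha,\label{m3}
\end{gather}
with constants $c,C>0$ that depend on the flow.

{\rm(b)} If $Y$ carries a plane wave and the cone is straight, then there is an incoming flow with Lipschitz pressure and $R(t)=|t|$.
\end{theorem}

The hypothesis of (a) is easy to check.

\begin{corollary}\label{list}
All incoming flows satisfy \eqref{m1}--\eqref{m3} in the following cases.
\begin{itemize}
\item[(i)] $Y$ is a circle of length $\omega<\pi$.
\item[(ii)] $Y$ is closed, $n\ge2$, $\Ric_h\ge(n-1)h$, and $Y$ is neither the unit sphere $S^n$ nor $S^n/\{\pm1\}$.
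\item[(iii)] The cone is a plane sector of opening less than $\pi/2$, or a convex cone in $\R^{n+1}$, $n\ge2$, for which $\partial Y$ has positive definite second fundamental form.
\end{itemize}
For straight cones the conclusion is false if $\omega\ge\pi$, in the two cases excluded in {\rm(ii)}, and for sectors of opening at least $\pi/2$.
\end{corollary}

Thus gas fills the tip of a circular cone in $\R^3$ with infinite speed, however close the cone is to a half-space. Case (ii) includes all non-flat Ricci-flat cones. Case (i) with $\omega=2\pi/k$ shows that, for every $m>1$ and $k\ge3$, every plane hole with $k$-fold rotational symmetry focuses at its center.

The geometry acts here in the opposite direction to that found for positive solutions. The solutions in \cite{RS1} differ from their value at the tip by $O(r^\sigma)$, with $\sigma$ arbitrarily close to $\min\{\overline\eps,2\}$, where $\overline\eps(\overline\eps+n-1)$ is the first nonzero eigenvalue of $-\Delta_h$. In cases (i) and (ii) we have $\overline\eps>1$. So the same tips at which positive solutions are flat destroy the Lipschitz continuity of every entering flow.

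On flat surfaces we can also describe the free boundary. The next theorem covers all vertices of the surface of a convex polyhedron.

\begin{theorem}\label{surf}
Let $u$ be an incoming flow on the straight cone over a circle of length $\omega$.

{\rm(a)} Let $\omega<\pi$. For $t$ close to $0$, the free boundary in a fixed neighborhood of the tip is a single smooth closed curve $r=\varrho(y,t)$, and $p$ is smooth up to it. As $t\to0$, the curvature of this curve is at least $-o(1)/R(t)$, and
$$
\max_y\varrho(y,t)\le\frac{1+o(1)}{\cos(\omega/2)}\,\min_y\varrho(y,t).
$$

{\rm(b)} Let $\pi\le\omega<2\pi$. Then either $\nabla T\to0$ at the tip, or there are $q>0$ and $y_0$ such that $T=-q\,r\cos(y-y_0)+o(r)$ for $|y-y_0|\le\pi/2$ and $T=o(r)$ elsewhere.
\end{theorem}

We do not determine the best exponents in Theorem \ref{main}, we do not prove that the entry is self-similar, and we leave open what happens without \eqref{curv}.

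We work with the Baiocchi type potential $w=\int u^m\,dt$. The idea of controlling the free boundary by comparing space and time derivatives goes back to \cite{CVW}; arrival times for Hele-Shaw flow have recently been studied through such a potential in \cite{CKM}. By Bochner's formula, $|\nabla w|$ is a subsolution of the linearized equation, of which $w_t$ is a solution. The strong maximum principle therefore lowers $|\nabla w|/w_t$ inside the gas, unless the flow is a plane wave. The difficulty is to carry this gain to the free boundary, about which nothing is known, and up to the time of arrival, when the rescaled diffusivity may be unbounded. We do so with the barrier $(u^m)^{\gamma(r)}$. Its role is modeled on Caffarelli's passage from approximate to exact monotonicity in the obstacle problem \cite{Ca}.

Section 2 collects basic facts, and Section 3 contains estimates valid on all cones. The barrier is constructed in Section 4. In Section 5 we identify the cones that carry a plane wave. Theorem \ref{main} is proved in Section 6 and Theorem \ref{surf} in Section 7.

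\section{Preliminary Results on Incoming Flows}

We put $\beta=1/(m-1)$, so that $m\beta=\beta+1$. After decreasing $\rho$ we may assume that
\begin{equation}\label{lapr}
0\le r\Delta r\le n+\tfrac12\quad\text{on }\cC_\rho .
\end{equation}
We use the standard local theory, see \cite{DGV,Va}; at the wall it applies after even reflection. Bounded weak solutions satisfy interior H\"older estimates, uniformly up to the final time. They are smooth on $\cP=\{u>0\}$, and locally uniform limits are again weak solutions. If $u(z,t)>0$, then $u(z,t')>0$ for $t'>t$. The last fact follows by comparing $p$ with $\eps e^{-t}\psi^2$, where $\psi$ is a cut-off function and $\eps$ is small.

\subsection{The potential}
For an incoming flow let
$$
v=u^m,\qquad w(z,t)=\int_{-\infty}^tv(z,s)\,ds,\qquad a=mu^{m-1},\qquad L=\partial_t-a\Delta .
$$
Then
\begin{equation}\label{dual}
w_t=v,\qquad\Delta w=u,\qquad\partial_Nw=0,\qquad \{w>0\}=\cP=\{t>T(z)\}.
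\end{equation}
By elliptic regularity $w$ is $C^2$ in space, $C^1$ in all variables, and smooth on $\cP$. As $w\ge0$, its gradient vanishes outside $\cP$. On $\cP$ we have
\begin{equation}\label{Lw}
Lv=0,\qquad Lw=-(m-1)v.
\end{equation}
Moreover $\nabla w_t=a\nabla\Delta w$. Where $\nabla w\ne0$, Bochner's formula therefore gives
\begin{equation}\label{boch}
|\nabla w|\,L|\nabla w|=-a\Big(|\nabla^2w|^2-\big|\nabla|\nabla w|\big|^2+\Ric_g(\nabla w,\nabla w)\Big),
\end{equation}
and $|\nabla^2w|\ge|\nabla|\nabla w||$. On a convex wall, $\partial_N|\nabla w|^2=-2\,\mathrm{II}(\nabla w,\nabla w)\le0$.

We set
$$
\theta(\ell)=\sup_{\cC_\ell}|T|>0 .
$$
Then $R(t)\ge\ell$ if and only if $|t|\ge\theta(\ell)$. In particular, $\theta(\ell)\to0$ as $\ell\to0$.

\subsection{Scaling}
For $\ell,\tau>0$ the function
\begin{equation}\label{scale}
u^{\ell,\tau}(r,y,t)=(\tau/\ell^2)^\beta\,u(\ell r,y,\tau t)
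\end{equation}
is an incoming flow on $\cC_{\rho/\ell}$ for the metric $dr^2+r^2h(\ell r)$. The quotient $|\nabla w|/v$ is multiplied by $\ell/\tau$. The rescaled metrics satisfy \eqref{lapr}, have uniformly bounded geometry on each fixed annulus, and converge to the straight cone $\cC_\infty$ as $\ell\to0$. We call a constant \emph{universal} if it depends only on $m$ and $g$.

\subsection{Subsolutions}
Let $K=\{r\le b\}\times[t_1,t_2]$ with $b<\rho$ and $t_2<0$. A function $\varphi$ on $K$ is called a \emph{subsolution} if the following holds.
\begin{itemize}
\item Its positive part $\varphi_+$ is continuous and vanishes outside $\cP$.
\item At each point with $\varphi>0$, $r<b$ and $t>t_1$, it is touched from below by a local function $\psi$, of class $C^2$ in space and $C^1$ in time, with $L\psi\le0$ there, and with $\partial_N\psi\le0$ if the point lies on the wall.
\end{itemize}

\begin{lemma}\label{mp}
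Let $S\ge0$. If a subsolution satisfies $\varphi\le S$ for $r=b$ and for $t=t_1$, then $\varphi\le S$ on $K$.
\end{lemma}
\begin{proof}
The function $\varphi_+$ vanishes for $r<R(t_2)$. If the claim fails, then for small $\eps>0$ the function $\varphi_+-\eps(t-t_1)$ has a maximum larger than $S$ at a point with $r<b$ and $t>t_1$. There $\psi_t\ge\eps$, $\nabla\psi=0$ and $\Delta\psi\le0$. This is also true on the wall, where maximality and $\partial_N\psi\le0$ force $\partial_N\psi=0$. Hence $L\psi>0$, a contradiction.
\end{proof}

\section{Growth Estimates near the Tip}

Assumption \eqref{curv} is not needed in this section. The first lemma is a version of the Aronson--Caffarelli inequality \cite{AC}.

\begin{lemma}\label{harn}
There is a universal $A$ such that, for $r,\ell\le\rho/5$ and $t<0$,
\begin{gather}
u\le A\,(r^2/|t|)^\beta,\qquad|\nabla w|\le Ar\,(r^2/|t|)^\beta,\label{h1}\\
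\sup_{\cC_\ell}w(\cdot,t)\le A\ell^2\sup_{\cC_{4\ell}}u(\cdot,t).\label{h2}
\end{gather}
\end{lemma}
\begin{proof}
By scaling it suffices to treat $r=\ell=1$ for a flow on $\cC_5$. Let $\zeta=r^{-n}(4-r)_+^2$. This function is integrable and nonincreasing, and \eqref{lapr} gives
$$
\Delta\zeta\ge\zeta''+\frac{n+1/2}r\,\zeta'\ge\frac n{2r^2}\,\zeta\ge\frac\zeta{32}.
$$
Since $u$ vanishes near the tip, $\zeta$ is an admissible test function. By Jensen's inequality $I(t)=\int u\zeta$ satisfies $I'=\int u^m\Delta\zeta\ge cI^m$. As $I$ is finite for all $t<0$, we find $I(t)\le C|t|^{-\beta}$. Next, $\int w\zeta\le32\int w\Delta\zeta=32I$. The function $w(\cdot,t)$ is subharmonic, so the mean value inequality on $\{r=3\}$ and the maximum principle yield
$$
M(t):=\sup_{\cC_3}w(\cdot,t)\le CI(t).
$$
This proves \eqref{h2} and $M(t)\le C|t|^{-\beta}$.

Fix $t_1<0$. If $M=M(t_1)$ is zero, there is nothing more to prove. Otherwise let $f(w)=-\frac12\log(2M-w)$, so that $f''=2f'^2$ and $f'\ge1/(4M)$. Let $\chi(r)$ be a cut-off function equal to $1$ for $r\le2$ and $0$ for $r\ge3$. Consider a positive maximum of $F=\chi^{2m}ve^{f(w)}$ on $\{r\le3,\ t\le t_1\}$. Note that $\partial_NF=0$. At the maximum, $\nabla\log v=-2m\nabla\log\chi-f'\nabla w$, and by \eqref{Lw}
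\begin{align*}
0\le L\log F&=a|\nabla\log v|^2-2ma\Delta\log\chi-(m-1)f'v-af''|\nabla w|^2\\
&\le Ca\chi^{-2}-(m-1)f'v .
\end{align*}
Since $v/a=u/m$, we get $\chi^2u\le CM$ at this point. Hence $F\le CM^{m-1/2}$ everywhere, and $u(\cdot,t_1)\le CM$ on $\cC_2$. The gradient estimate for $\Delta w=u$ completes the proof of \eqref{h1}.
\end{proof}

\begin{lemma}\label{hold}
There is a universal $\alpha\in(0,1)$ such that $p\le Cr^\alpha$ for all $t<0$. In particular, $u(\cdot,t)$ converges uniformly on $\cC_{\rho/2}$ as $t\to0$.
\end{lemma}
\begin{proof}
Let $V(\ell)$ be the supremum of $v$ over $\cC_\ell\times(-\infty,0)$. It suffices to show that $V(\ell/2)\le(1-c)V(\ell)$ for $\ell\le\rho/5$, with universal $c>0$. Using \eqref{scale} we arrange $\ell=1$ and $V(1)=1$, so that $a\le m$ on $\cC_1$. By \eqref{h1} there is a universal $t_1<0$ with $v\le1/2$ on $\cC_1$ for $t\le t_1$. The function $\psi=(1-r^2)^2$ satisfies $\Delta\psi\ge-C\psi$. Hence
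$$
v-1+\tfrac12e^{-mC(t-t_1)}\psi
$$
is a subsolution for $r\le1$, $t\ge t_1$. It is nonpositive by Lemma \ref{mp}, which gives the decay. The last assertion follows from this and the interior H\"older estimate.
\end{proof}

\begin{lemma}\label{speed}
There is a universal $c_0>0$ with the following property. Let $\ell<\rho$ and $t_1<t_2<0$. If $u(\cdot,t_1)=0$ on $\cC_\ell$ and
$$
w(\cdot,t_2)\le c_0\ell^2\big(\ell^2/(t_2-t_1)\big)^\beta\quad\text{on }\{r=\ell\},
$$
then $u(\cdot,t_2)=0$ on $\cC_{\ell/2}$. The same is true for a Euclidean ball contained in the domain, with $r$ the distance from its center.
\end{lemma}
\begin{proof}
Normalize $\ell=t_2-t_1=1$ and let $W=c_1(1+t-t_1)(r-\frac12)_+^{2+2\beta}$. Then $0\le\Delta W\le Cc_1(r-\frac12)_+^{2\beta}$. As $2m\beta=2+2\beta$, we have $(\Delta W)^m\le W_t$ for small $c_1$. For small $c_0$ we also have $w\le W$ for $r=1$ and for $t=t_1$. At a positive maximum of $w-W-\eps(t-t_1)$ we would get $w_t=(\Delta w)^m\le(\Delta W)^m\le W_t$, which is impossible. So $w\le W$.
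\end{proof}

\begin{corollary}\label{low}
For small $\ell$ we have
$$
\sup_{\cC_{4\ell}}p(\cdot,0)\ge c\,\ell^2/\theta(\ell)\qquad\text{and}\qquad\theta(\ell)\ge c\,\ell^{2-\alpha}.
$$
\end{corollary}
\begin{proof}
Take $t_1=-\theta(\ell)$. For $t_2$ close to $0$ we have $R(t_2)<\ell/2$, so the smallness condition in Lemma \ref{speed} fails. The first inequality now follows from \eqref{h2} as $t_2\to0$. Together with Lemma \ref{hold} it implies the second.
\end{proof}

\section{Estimates up to the Free Boundary}

The next lemma turns an additive bound for a subsolution into a bound by a multiple of $v$. It needs no regularity of the free boundary and no upper bound for $u$.

\begin{lemma}\label{bar}
Let $\varphi$ be a subsolution on $\{r\le b\}\times[t_1,t_2]$ with $\varphi\le0$ for $t=t_1$ and $\varphi\le S$ for $r=b$, where $S\ge0$. Let $0<d\le b/2$. Then, with a universal constant $C$,
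$$
\varphi\le CS\Big(\frac{t_2-t_1}{d^2}\Big)^{m\beta}v\qquad\text{for }r\le b-d .
$$
\end{lemma}
\begin{proof}
We may assume $S=1$ and, by \eqref{scale}, $d=t_2-t_1=1$. Lemma \ref{mp} gives $\varphi\le1$. Let $\chi(r)\in[0,1]$ be a cut-off function which equals $1$ for $r\le b-1$ and vanishes at $r=b$. Then $\gamma=\sin^2(\pi\chi/2)$ satisfies
$$
|\nabla\gamma|^2\le C\gamma(1-\gamma),\qquad|\Delta\gamma|\le C .
$$
Put $\Psi=e^{C_1(t-t_1)}v^{\gamma}$ on $\cP$ and $\Psi=0$ elsewhere. The function $\xi=\log v$ solves $\xi_t=a(\Delta\xi+|\nabla\xi|^2)$. Therefore
\begin{align*}
\frac{L\Psi}\Psi&=C_1+a\Big(\gamma(1-\gamma)|\nabla\xi|^2-2(1+\gamma\xi)\langle\nabla\gamma,\nabla\xi\rangle-\xi\Delta\gamma-\xi^2|\nabla\gamma|^2\Big)\\
&\ge C_1-Ca(1+|\xi|)^2 .
\end{align*}
Where $\varphi>\Psi$ we have $v<1$. There $a(1+|\xi|)^2=mv^{1-1/m}(1+|\log v|)^2$ is bounded, so $L\Psi\ge0$ for a universal $C_1$. Also $\partial_N\Psi=0$. The function $(\varphi-\Psi)_+$ is continuous, because it is continuous on $\cP$ and is dominated by $\varphi_+$. Thus $\varphi-\Psi$ is a subsolution. It is nonpositive for $t=t_1$, and also for $r=b$, where $\Psi\ge1$ on $\cP$. Lemma \ref{mp} gives $\varphi\le\Psi$. For $r\le b-1$ we have $\Psi\le e^{C_1}v$.
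\end{proof}

From now on we assume \eqref{curv}. On a fixed annulus, the metric $dr^2+r^2h(\ell r)$ differs from the straight cone by $O(\ell)$ in $C^2$. Hence $\Ric_g\ge-C/r$. Since $u$ is bounded, \eqref{h1} gives $a/r\le C|t|^{-1/2}$. By \eqref{boch} there is a $\kappa\ge0$, depending on the flow, such that
$$
G=e^{\kappa\sqrt{|t|}}\,|\nabla w|
$$
satisfies $LG\le0$ wherever $G>0$ and $r\le\rho/5$. So $G-\lambda v$ is a subsolution there for each $\lambda\ge0$. On a straight cone we take $\kappa=0$. Under \eqref{scale}, $\kappa$ becomes $\kappa\sqrt\tau$. Define
$$
Q(\ell)=\sup\{G(z,t)/v(z,t):(z,t)\in\cP,\ z\in\cC_\ell\}.
$$

\begin{lemma}\label{lip}
For $\ell\le\rho/10$ the number $Q(\ell)$ is finite, $T$ is $Q(\ell)$-Lipschitz along paths in $\cC_\ell$, and $0<\theta(\ell)\le\ell\,Q(\ell)$.
\end{lemma}
\begin{proof}
The functions $u$ and $w$ are bounded and vanish for $t\le t_0$. So $G$ is bounded on $\{r=\rho/5\}$, and Lemma \ref{bar} on the intervals $[t_0,t_2]$ shows that $Q(\rho/10)<\infty$. If $z(s)$ is a unit speed path in $\cC_\ell$, then $w(z(s),t-Q(\ell)s)$ is nonincreasing in $s$. This gives the Lipschitz bound. Finally, $T$ tends to zero at the tip.
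\end{proof}

\begin{proposition}\label{iter}
Let $u$ be a rescaled incoming flow on $\cC_5$ with $u(\cdot,-1)=0$ on $\cC_1$. For $\lambda\ge0$ put
$$
\sigma=\sup\big\{|t|^{\beta+1/2}(G-\lambda v)_+ : r=1,\ -1\le t<0\big\}.
$$
Then $Q(1/2)\le\lambda+C_0\sigma$ with a universal constant $C_0$.
\end{proposition}
\begin{proof}
For $k\ge0$ let $s_k=-2^{-k}$ and $d_k=c\,2^{-k/(8m\beta)}$, where $c$ is chosen so that $\sum d_k=1/4$. Let $b_k=1-\sum_{j<k}d_j$. By Lemma \ref{mp},
$$
G-\lambda v\le S_k:=2^{(k+1)(\beta+1/2)}\sigma\qquad\text{for }r\le1,\ t\le s_{k+1}.
$$
Suppose that $G\le\lambda_kv$ for $r\le b_k$ and $t\le s_k$, with $\lambda_k\ge\lambda$. This holds for $k=0$ with $\lambda_0=\lambda$. We apply Lemma \ref{bar} to $G-\lambda_kv$ on $\{r\le b_k\}\times[s_k,s_{k+1}]$. Since $m\beta=\beta+1$, we obtain the same statement for $k+1$, with
$$
\lambda_{k+1}-\lambda_k=CS_k\big(2^{-k}d_k^{-2}\big)^{m\beta}\le C\sigma\,2^{-k/4}.
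$$
Summation over $k$ gives the assertion.
\end{proof}

\section{Cones that Carry a Plane Wave}

Let $U$ and $\phi$ be as in \eqref{wave}, and extend $\phi$ by zero to a continuous function on $Y$. At a maximum point $y_0$ the gradient vanishes, so $\phi(y_0)=1$. The following argument is due to Obata \cite{Ob}.

\begin{lemma}\label{hemi}
If $U\cap\partial Y=\emptyset$, then $\exp_{y_0}$, restricted to the open ball of radius $\pi/2$, is an isometric embedding of the open unit hemisphere into $U$.
\end{lemma}
\begin{proof}
Along a unit speed geodesic from $y_0$ we have $\phi=\cos s$. So the geodesic stays in $U$ for $s<\pi/2$. As $|\nabla\phi|=\sin s$, its velocity is $-\nabla\phi/\sin s$. A point thus determines both $s$ and the geodesic, which proves injectivity. A Jacobi field $J$ obtained by varying the initial direction satisfies $J'=-\nabla_J\nabla\phi/\sin s=\cot s\,J$. Hence the induced metric is $ds^2+\sin^2s\,g_{S^{n-1}}$.
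\end{proof}

We will use the rigidity theorem of Hang and Wang \cite{HW}: a compact connected manifold of dimension $n\ge2$ with $\Ric\ge n-1$, whose boundary is convex and isometric to the unit sphere $S^{n-1}$, is the unit hemisphere.

\begin{proposition}\label{geom}
The cross-sections in Corollary {\rm\ref{list}(i)--(iii)} carry no plane wave. Circles of length at least $\pi$, intervals of length at least $\pi/2$, $S^n$ and $S^n/\{\pm1\}$ do carry one.
\end{proposition}
\begin{proof}
For $n=1$ we have $\phi=\cos(y-y_0)$. So $U$ is an open arc of length $\pi$, or an arc of length $\pi/2$ starting at an endpoint $y_0$ of $Y$. Conversely, every such arc gives a plane wave, and so does an open hemisphere in $S^n$ or $S^n/\{\pm1\}$.

Let $n\ge2$, and suppose that $Y$ is closed and carries a plane wave. The embedding of Lemma \ref{hemi} extends to an isometric immersion $\iota$ of the closed hemisphere, with $\phi=0$ on the image of the equator.

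If $\iota$ is injective, the theorem of Hang and Wang applies to the complement of the open hemisphere. Then $Y$ has constant curvature $1$ and the volume of $S^n$, so $Y=S^n$.

Otherwise two points of the equator have the same image. The images of their open half-neighborhoods are disjoint, so they lie on opposite sides of a common tangent plane. Their boundaries are totally geodesic and hence coincide locally. The set of such double points is therefore open in the equator. It is also closed, since $\iota$ is locally injective. So it is the whole equator, and the image of $\iota$ is open and closed in $Y$. Thus $Y$ has constant curvature $1$ and half the volume of $S^n$, which means $Y=S^n/\{\pm1\}$.

Finally, let $Y\subset S^n$, $n\ge2$, be as in (iii). Differentiating $\partial_N\phi=0$ along $\partial Y$ and using \eqref{wave}, we get $\mathrm{II}(\cdot,\nabla\phi)=0$. So $\nabla\phi=0$ on $U\cap\partial Y$. The critical points of $\phi$ are nondegenerate, hence $U\cap\partial Y=\emptyset$. By Lemma \ref{hemi} the convex cone is then a half-space, contrary to $\mathrm{II}>0$.
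\end{proof}

\section{The Porous Medium Equation at the Time of Arrival}

We now show that $Q$ can be almost constant over many scales only in the presence of a plane wave.

\begin{proposition}\label{rigid}
Let $u_j$ be rescaled incoming flows on $\cC_{10\Lambda_j}$, with $\Lambda_j\to\infty$, whose metrics converge to the straight cone. Suppose that
$$
\kappa_j\to0,\qquad Q_j(\Lambda_j)=1,\qquad Q_j(1/2)\to1 .
$$
Then $Y$ carries a plane wave $(U,\phi)$. Moreover, a subsequence converges locally uniformly on $\cC_\infty\times(-\infty,0)$ to a solution with the following property. For some $t_1<0$ and $c>0$, the set
$$
\Omega=\{(r,y):y\in U,\ r\phi(y)>c\}
$$
is a component of $\{p(\cdot,t_1)>0\}$, and $p(\cdot,t_1)=r\phi-c$ on $\Omega$.
\end{proposition}
\begin{proof}
By Lemma \ref{lip}, $u_j=0$ for $t\le-r$, $r<\Lambda_j$. By \eqref{h1} and interior regularity, a subsequence of $(u_j,w_j,\nabla w_j)$ converges locally uniformly to a limit $(u,w,\nabla w)$. The limit satisfies $w_t=v$, $\Delta w=u$ and $|\nabla w|\le v$, and it vanishes for $t\le-r$.

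\emph{Step 1. Equality $|\nabla w|=v$ holds at some point of $\cP$.} Suppose not. Fix $\delta\in(0,1)$ with
$$
C_0\max\{\delta,2A\sqrt\delta\}\le1/2 .
$$
On the compact set $\{r=1,\ -1\le t\le-\delta,\ v\ge\delta/2\}$ we have $|\nabla w|\le(1-3\eps)v$ for some $\eps\in(0,1/3)$. Put $\lambda=1-2\eps$. For large $j$, the function $G_j-\lambda v_j$ can then be positive on $\{r=1\}$ only where $v_j<\delta$ or $|t|<\delta$. Since $G_j\le v_j$, we also have, for $r=1$ and $-1\le t<0$,
$$
G_j-\lambda v_j\le2\eps G_j\le2\eps\min\{v_j,2A|t|^{-\beta}\}.
$$
Thus $C_0\sigma\le\eps$ in Proposition \ref{iter}. This gives $Q_j(1/2)\le1-\eps$, a contradiction.

\emph{Step 2. The pressure is affine.} Let equality hold at $(z_1,t_1)\in\cP$, and let $\Omega$ be the component of $\{u(\cdot,t_1)>0\}$ containing $z_1$. Near any point of equality, $v-|\nabla w|$ is smooth and nonnegative. By \eqref{boch} it satisfies $L(v-|\nabla w|)\ge0$, and $\partial_N(v-|\nabla w|)\ge0$ on the wall. The strong maximum principle, with Hopf's lemma at the wall, shows that it vanishes in a backward neighborhood of that point. As $\Omega$ is connected, this holds at all points of $\Omega\times\{t_1\}$.

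Therefore $L|\nabla w|=0$ on $\Omega\times\{t_1\}$. With $\nu=\nabla w/|\nabla w|$, \eqref{boch} gives $|\nabla^2w|=|\nabla^2w(\nu,\cdot)|$. Since the Hessian is symmetric with trace $u$, we conclude that $\nabla^2w=u\,\nu\otimes\nu$. So $\nu$ is parallel, and
$$
u\nabla p=\nabla v=\nabla|\nabla w|=u\nu .
$$
Hence $p=p(\cdot,t_1)$ satisfies $\nabla^2p=0$ and $|\nabla p|=1$ on $\Omega$.

\emph{Step 3. The shape of $\Omega$.} On the straight cone the covariant derivative of $r\partial_r$ is the identity. Hence $r\partial_rp-p$ is a constant $c$ on $\Omega$. On a maximal segment of a ray in $\Omega$ we thus have $p=r\phi-c$, with $\phi$ constant along the segment. As $r\ge|t_1|$ on $\Omega$, the segment has an inner endpoint, at which $p=0$. It follows that $\phi>0$ and $c>0$, and that the segment is unbounded.

So $\Omega$ has the asserted form, with $U$ its projection to $Y$ and $\phi=\partial_rp$. The identities of Step 2 and $\partial_Np=0$ become \eqref{wave}. Finally, let $y_i\in U$ converge to $y$, with $\phi(y_i)$ tending to a positive number. Then the points $(2c/\phi(y_i),y_i)$ converge to a point of $\overline\Omega$ at which $p=c>0$, so $y\in U$. Hence $\phi$ tends to zero at the relative boundary of $U$.
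\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We claim that there are universal $\Lambda\ge1$ and $\eps\in(0,1/2)$ such that, for every incoming flow,
\begin{equation}\label{gap}
Q(\ell/2)\le(1-\eps)\,Q(\Lambda\ell)\qquad\text{for all sufficiently small }\ell .
\end{equation}
Otherwise there is, for each $j\ge3$, a flow for which \eqref{gap} with $\Lambda=j$ and $\eps=1/j$ fails at arbitrarily small $\ell$. We rescale it by \eqref{scale}, with such an $\ell$ and $\tau=\ell\,Q(j\ell)$. We take $\ell$ so small that $10j\ell\le\min\{\rho,1/j\}$ and $\kappa\sqrt\tau\le1/j$. The resulting sequence satisfies the hypotheses of Proposition \ref{rigid}. So $Y$ carries a plane wave, contrary to our assumption.

Iterating \eqref{gap} gives $Q(\ell)\le C\ell^\eta$, where $(2\Lambda)^{-\eta}=1-\eps$. Lemma \ref{lip} yields \eqref{m1}, and together with Corollary \ref{low} it shows that
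$$
c\,\ell^{2-\alpha}\le\theta(\ell)\le C\ell^{1+\eta}.
$$
This is equivalent to \eqref{m2}. Estimate \eqref{m3} follows from Corollary \ref{low} and Lemma \ref{hold}.

(b) Extend $\phi$ by zero and let $p=(r\phi+t)_+$ on $\cC_1$. Where $p>0$ we have $p_t=|\nabla p|^2=1$, $\Delta p=0$ and $\partial_Np=0$. So the pressure equation $p_t=(m-1)p\Delta p+|\nabla p|^2$ holds there. The flux $u\nabla p$ is continuous and vanishes on the free boundary. Hence we obtain an incoming flow with $R(t)=|t|$.
\end{proof}

Corollary \ref{list} follows from Theorem \ref{main} and Proposition \ref{geom}.

\section{The Equation on Flat Conic Surfaces}

In this section the cone is straight and $Y$ is a circle of length $\omega$. The metric is then locally Euclidean, $\kappa=0$, and $\nabla^2r^2=2g$. We use three Euclidean results.
\begin{itemize}
\item[(E1)] For a bounded solution, $\Delta p$ is bounded from below on smaller cylinders, up to the final time. This is the local Aronson--B\'enilan estimate, see e.g.\ \cite[Proposition 2.2]{LWZ}.
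\item[(E2)] A solution on $\R^2\times[t_1,t_2]$ with $p\le C(1+|x|^2)$ is determined by its initial value \cite{BCP}.
\item[(E3)] There is a $\delta>0$ with the following property. If $(x_1+t-\delta)_+\le p\le(x_1+t+\delta)_+$ on $B_1\times(-1,0]$, then in $B_{1/2}\times(-1/2,0]$ the free boundary is smooth, $p$ is smooth up to it, and $(\nabla p,p_t)$ is close to $(e_1,1)$ on $\cP$ \cite[Theorem 1]{KKV}.
\end{itemize}

\subsection{Concavity of the arrival time}

\begin{lemma}\label{conc}
For a suitable constant $C_2>0$, the function $\widetilde T=T-C_2r^2$ is concave along every geodesic in $\cC_{\rho/10}$.
\end{lemma}
\begin{proof}
Let $e$ be a locally parallel unit vector, $s\in\R$, and $D=\partial_e+s\partial_t$. We first work near the circle $r=\rho/5$. There $\nabla^2w$ is bounded for $t<0$ by Schauder estimates. By (E1) we have $p_t\ge|\nabla p|^2-Cp$ on $\cP$, and so
$$
2s\,\partial_ev+s^2v_t=u\,(2s\,\partial_ep+s^2p_t)\ge-C(1+s^2).
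$$
The same lower bound holds a.e.\ for the locally Lipschitz functions $(v-\eps)_+$, and hence for $v$ in the sense of distributions. Thus $D^2w\ge-C(1+s^2)$ near this circle.

Fix $s$ and $t_2<0$. For small $\eps>0$ and $t\le t_2$ define
$$
\varphi(z,t)=\max_{|e|=1}\big(2w(z,t)-w(z+\eps e,t+\eps s)-w(z-\eps e,t-\eps s)\big)
$$
for $r>R(t_2)/2$, and $\varphi=0$ otherwise. A local translate $\hat w$ of $w$, with $\Delta\hat w=\hat u$, satisfies
$$
L\hat w=\hat u^m-mu^{m-1}\hat u\ge-(m-1)u^m=Lw
$$
by convexity. Since also $\varphi\le2w$, we see that $\varphi$ is a subsolution. Lemma \ref{bar} on $[t_0,t_2]$ gives $\varphi\le C\eps^2(1+s^2)v$ on $\cC_{\rho/10}$, with $C$ independent of $t_2$. Therefore
$$
D^2w\ge-C(1+s^2)\,v\qquad\text{on }\cP\cap\{r<\rho/10\}.
$$

For $\lambda>0$ let $T_\lambda(z)=\sup\{t<0:w(z,t)\le\lambda\}$. As in Lemma \ref{lip}, these functions are uniformly Lipschitz. Where $T_\lambda<0$, it is smooth and $w(z,T_\lambda(z))=\lambda$. With $s=\partial_eT_\lambda$ we obtain $\partial_e^2T_\lambda=-D^2w/v\le C$ there. Where $T_\lambda=0$, it has a maximum. So, along a geodesic, $T_\lambda-C_2r^2$ is everywhere touched from above by a smooth function with negative second derivative, and hence it is concave. Now let $\lambda\to0$.
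\end{proof}

By concavity along rays and the Lipschitz bound, the limit
$$
T_0(r,y)=\lim_{\ell\to0}T(\ell r,y)/\ell
$$
exists locally uniformly. It is nonpositive, homogeneous of degree one and concave along geodesics. Let $Q_0=\lim_{\ell\to0}Q(\ell)$.

\begin{lemma}\label{blow}
Let $Q_0>0$, and put $\ell_j=j^{-2}$ and $\tau_j=\ell_jQ(1/j)$. Then Proposition {\rm\ref{rigid}} applies to $u_j=u^{\ell_j,\tau_j}$. The limit has the positivity set $\{Q_0t>T_0\}$, and
$$
T_0=-q\,r\cos(y-y_0)\qquad\text{for }|y-y_0|\le\pi/2
$$
with some $q>0$ and $y_0\in Y$.
\end{lemma}
\begin{proof}
The hypotheses hold with $\Lambda_j=j$. The arrival times of the $u_j$ converge to $T_0/Q_0$. So the limit $u_\infty$ vanishes where $Q_0t\le T_0$.

Suppose that $u_\infty(z,t)=0$ and $t'<t$. Since $|\nabla w_\infty|\le\partial_tw_\infty$, the function $w_\infty(\cdot,t')$ vanishes on a disc around $z$. All $u_j$ vanish on this disc at a fixed earlier time. Lemma \ref{speed} gives $u_j(z,t')=0$ for large $j$, and hence $Q_0t'\le T_0(z)$. This identifies the positivity set.

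In particular $T_0=Q_0t_1$ on the line $\partial\Omega=\{r\cos(y-y_0)=c\}$. Homogeneity gives the formula for $T_0$.
\end{proof}

\subsection{Regular points}

\begin{lemma}\label{reg}
Let $z_0\in\cC_{\rho/10}$ and $T(z_0)<0$. Suppose that $T(z_0+se)\ge T(z_0)+c_1s$ for a unit vector $e$, some $c_1>0$ and all small $s>0$. Then $T$ is smooth near $z_0$, and $p$ is smooth up to the free boundary near $(z_0,T(z_0))$.
\end{lemma}
\begin{proof}
Use Euclidean coordinates $x$ centered at $z_0$, and shift time so that $T(0)=0$. By Lemma \ref{conc} the limit $H(x)=\lim_{\ell\to0}T(\ell x)/\ell$ exists, and it is concave and homogeneous. We have $H(e)>0$, and thus $H(-e)<0$. So $u$, restricted to a punctured disc and to $t<0$, is an incoming flow on the cone of angle $2\pi$. For this flow $T_0=\min\{H,0\}\not\equiv0$, and $Q_0>0$ by Lemma \ref{lip}.

By Lemma \ref{blow} and after a rotation, $H=-qx_1$ for $x_1\ge0$. A finite concave function which is constant on a line is constant on all parallel lines. So $H$ depends only on $x_1$, and it is positive for $x_1<0$. Hence $\Omega$ is the whole positivity set of the limit at time $t_1$, that is, $p_\infty(\cdot,t_1)=(x_1-c)_+$.

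Lemma \ref{harn}, centered at the point $se$, gives $p(x,t)\le C|x-se|^2/(c_1s-t)$ for $t<c_1s$. Its proof only uses that $u$ vanishes near the center before the given time. Taking $s$ to be a large multiple of $|x|+|t|$, we find $p\le C(|x|+|t|)$ near the origin. So a subsequence of the $u_j$ converges on all of $\R^2\times\R$, and the limit has a pressure of linear growth. By (E2), $p_\infty=(x_1-c+t-t_1)_+$ for $t\ge t_1$. Its positivity set in $\{t<0\}$ is invariant under dilations, so $c=-t_1$.

Uniform convergence and Lemma \ref{speed} now show the following. For every $\delta>0$, on every compact subset of $\{t>t_1\}$ and for large $j$,
$$
(x_1+t-\delta)_+\le p_j\le(x_1+t+\delta)_+ .
$$
We apply (E3) on the cylinder of size $b=|t_1|$ centered at $(x,t)=(-be_1/4,b/4)$. The half-size cylinder is a neighborhood of the origin.
\end{proof}

\subsection{Analysis of the free boundary}

\begin{proof}[Proof of Theorem \ref{surf}]
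(a) Put $\mu=\cos(\omega/2)>0$. Cut the cone along the ray through a point $z=(r,y)$. The chord joining the two copies of $z$ is a geodesic loop. It meets every ray, at a radius between $\mu r$ and $r$. By Lemma \ref{conc} we have $\widetilde T\ge\widetilde T(z)$ on the loop. Along rays $\widetilde T$ is concave, nonpositive and tends to zero at the tip, so it is nonincreasing. Therefore
\begin{equation}\label{loop}
\widetilde T\ge\widetilde T(z)\qquad\text{on }\overline{\cC_{\mu r}} .
\end{equation}
Thus $\theta(\mu r)\le|T(z)|+C_2r^2$. By Corollary \ref{low}, for small $r$,
\begin{equation}\label{big}
|T(z)|\ge c\,r^{2-\alpha},\qquad\text{and so}\qquad \widetilde T=(1+o(1))\,T\quad\text{as }r\to0 .
\end{equation}

Concavity along the ray gives, for $0<s<r\le r_0$ with $r_0$ small,
$$
T(r-s,y)-T(r,y)\ge s\Big(\frac{|T(z)|}r-C_2r\Big)\ge\frac{s\,|T(z)|}{2r}.
$$
Lemma \ref{reg} therefore applies at each point of $\cC_{r_0}$, and $\partial_rT\le-|T|/(2r)<0$. For $\max_{r=r_0}T<t<0$, the free boundary in $\cC_{r_0}$ is thus a smooth graph $r=\varrho(y,t)$. If $e$ is its unit tangent, its curvature is $-\partial_e^2T/|\nabla T|\ge-4C_2r/|T|$. By \eqref{big} this is at least $-o(1)/R(t)$.

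Let $z=(r,y)$ and $z'=(r',y')$ be points of the curve with $r'<\mu r$. By concavity along the ray and \eqref{loop},
$$
\widetilde T(z')\ge\frac{r'}{\mu r}\,\widetilde T(\mu r,y')\ge\frac{r'}{\mu r}\,\widetilde T(z).
$$
Both $\widetilde T(z)$ and $\widetilde T(z')$ equal $(1+o(1))t<0$. Hence $r'\ge(1-o(1))\mu r$, as claimed.

(b) If $Q_0=0$, then $\nabla T\to0$ at the tip by Lemma \ref{lip}. Otherwise Lemma \ref{blow} determines $T_0$ on a sector of opening $\pi$. The complementary sector has opening less than $\pi$, and $T_0$ vanishes on its sides. As $T_0$ is concave and nonpositive, it vanishes on all of this sector.
\end{proof}

\end{document}
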